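\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PA}{\mathcal{P}(\mathcal{A})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fb}{\mathrm{fb}}
\newcommand{\ol}{\mathrm{ol}}
\newcommand{\as}{\mathrm{as}}

\begin{document}

\title{The Optimal Second-Order Coding Rate with Feedback under Mean and Variance Cost Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal second-order coding rate of a discrete memoryless channel (DMC) with ideal feedback when the mean and the variance of the codeword cost are constrained. Feedback was previously known to give an improvement, but its size was unknown. Our result holds for every DMC and every cost level above the minimum. It does not require a unique capacity-cost-achieving distribution, a positive dispersion or a differentiable capacity-cost function. The rate is the value of a stochastic control problem, which we solve in closed form for the channels covered by earlier work. Feedback turns out to make the error probability vanish at a finite second-order rate, and at capacity itself if the variance allowance is large enough. The same converse shows that timid/bold coding is optimal for every unconstrained DMC, which closes the gap between the bounds of Wagner, Shende and Altu\u{g}.
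\end{abstract}

\begin{IEEEkeywords}
Channel coding, cost constraints, feedback communications, second-order coding rate, stochastic control.
\end{IEEEkeywords}

\section{Introduction}

The capacity of a discrete memoryless channel (DMC) describes reliable communication in the limit of large blocklength $n$. At a fixed error probability $\epsilon$, the best rate approaches this limit at speed $n^{-1/2}$, and the coefficient of that term is the second-order coding rate (SOCR) \cite{strassen,hayashi,ppv}. Feedback leaves the capacity unchanged, but it can change the SOCR. Whether it does depends on the channel and on the way in which the cost of the input is limited.

The classical limit is the almost-sure (a.s.) constraint
\begin{align}
\sum_{j=1}^n c(X_j)\le n\Gamma\quad\text{a.s.},\label{eq:as}
\end{align}
whose SOCR without feedback is given in \cite{hayashi,kv}. Mahmood and Wagner \cite{mw} proposed instead the $(\Gamma,V)$ constraint
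\begin{align}
\E\Big[\sum_{j=1}^n c(X_j)\Big]\le n\Gamma,\qquad \Var\Big(\sum_{j=1}^n c(X_j)\Big)\le nV.\label{eq:mv}
\end{align}
Assuming a unique capacity-cost-achieving distribution and a positive dispersion, they found the optimal SOCR under \eqref{eq:mv} without feedback. They also showed that feedback strictly increases it, by means of a scheme that changes its signaling once, at time $n/2$. They did not give a converse with feedback. The non-feedback theorem has since been carried over to Gaussian channels \cite{mwg,mwm} and to classical--quantum channels \cite{mww}. The last of these works also sharpens the remainder to $O(\log n)$, under the same assumptions. To our knowledge, the optimal SOCR with feedback under \eqref{eq:mv} has remained unknown.

The picture is incomplete even without a cost constraint. Let $V_{\min}$ and $V_{\max}$ be the smallest and largest dispersions of the capacity-achieving input distributions. Wagner, Shende and Altu\u{g} \cite{wsa} showed that feedback helps when $0<V_{\min}<V_{\max}$. Their \emph{timid/bold} scheme uses the small dispersion while the transmission is going well and the large one otherwise. Their converse has the same form as their achievability bound, but it involves the extreme variances of individual input \emph{letters} in place of $V_{\min}$ and $V_{\max}$. The two bounds differ in general, and they left open whether timid/bold coding is optimal. When $V_{\min}=V_{\max}>0$, feedback does not help, either without a constraint \cite{wsa} or under \eqref{eq:as} \cite{mw2}.

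In this paper, we settle both problems. Theorem~\ref{thm:main} gives the optimal SOCR with feedback for every DMC, under \eqref{eq:mv} and under \eqref{eq:as}. It also removes the regularity assumptions from the non-feedback theorem of \cite{mw}. Under the assumptions of \cite{mw}, the answer is an explicit expression in the Gaussian distribution function (Theorem~\ref{thm:closed}). Without a constraint, it equals the timid/bold rate (Theorem~\ref{thm:tb}). Theorem~\ref{thm:gain} identifies the channels for which feedback helps under an active $(\Gamma,V)$ constraint, and shows that the gain can be unbounded as $\epsilon\to0$.

Two ideas underlie these results. The first is that cost can be exchanged for information at the very end of the block. Changing the total cost by $\sqrt n\,s$ during the last $n^{3/4}$ channel uses changes the information density by about $\sqrt n\,C'(\Gamma)s$, where $C(\Gamma)$ is the capacity-cost function. The noise added in that time is negligible. The encoder may therefore choose its cost after it has seen essentially all of the noise. Spending power when feedback reveals an imminent error is an old idea for Gaussian channels \cite{kramer}. The rule that turns out to be optimal here resembles truncated channel inversion \cite{ctb} and quantile hedging \cite{fl}.

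The second idea is an auxiliary output distribution with one change point. Mixtures over types are standard in converses \cite{hayashi,tt}, and they constrain the composition of the whole block. We mix over the time of the change as well, as is done in universal source coding \cite{willems}. This costs only a polynomial factor, and it constrains the composition of every prefix. As a result, the encoder must use an optimal input distribution at all times, and not merely on average.

\section{Preliminaries}

Let $W$ be a DMC with finite input and output alphabets $\A$ and $\B$, in which every output can occur. Logarithms are natural, $x_+=\max\{x,0\}$, and $\phi$ and $\Phi$ are the standard Gaussian PDF and CDF. We write $\PA$ for the set of distributions on $\A$ and $PW$ for the output distribution induced by $P$. For a function $f$ on $\A$ and a vector $P\in\mathbb R^{\A}$, let $f(P)=\sum_aP(a)f(a)$.

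Let $c:\A\to[0,c_{\max}]$ be the cost function and $\Gamma_0=\min_ac(a)$. The capacity-cost function
\[
C(\Gamma)=\max\{I(P,W):c(P)\le\Gamma\}
\]
is concave. It increases strictly up to a point $\Gamma^*\ge\Gamma_0$ and is constant afterwards. Throughout, $\Gamma>\Gamma_0$ and $V>0$ are fixed. The unconstrained channel is the case $c\equiv0$, $\Gamma=1$. Let $\Pi^*$ be the compact convex set of maximizers. If $\Gamma\le\Gamma^*$, then every $P\in\Pi^*$ has $c(P)=\Gamma$.

Let $\lambda_-\ge\lambda_+\ge0$ be the left and right derivatives of $C$ at $\Gamma$, and define
\[
h(s):=\min\{\lambda_-s,\lambda_+s\},\qquad\text{so that}\qquad C(\Gamma+u)=C(\Gamma)+h(u)+o(|u|).
\]
The function $h$ is nondecreasing and positively homogeneous, with slopes between $\lambda_+$ and $\lambda_-$. If $\Gamma<\Gamma^*$, then $\lambda_+>0$. If $\Gamma\ge\Gamma^*$, then $h\le0$.

\begin{remark}
Differentiability of $C$ on $(\Gamma_0,\Gamma^*)$ is taken for granted in \cite{mw} and is listed as a hypothesis in \cite{mww}. It can fail. Take a binary output, one input of cost $0$ with a uniform output, two inputs of cost $1$ that form a binary symmetric channel with crossover probability $0.1$, and two noiseless inputs of cost $2$. Then $C$ is piecewise linear, with slopes of about $0.53$ and $0.47$ bits on the two sides of $\Gamma=1$.
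\end{remark}

Fix $P^*\in\Pi^*$ and let $Q^*=P^*W$. With $Y\sim W(\cdot|a)$, define
\begin{gather*}
i(a,b):=\log\frac{W(b|a)}{Q^*(b)},\qquad d(a):=\E[i(a,Y)],\qquad \nu(a):=\Var(i(a,Y)),\\
V_{\min}:=\min_{P\in\Pi^*}\nu(P),\qquad V_{\max}:=\max_{P\in\Pi^*}\nu(P).
\end{gather*}
The following form of the Kuhn--Tucker conditions is standard (cf.\ \cite{kv}).

\begin{lemma}\label{lem:kkt}
We have $Q^*(b)>0$ for all $b$, and for every $P\in\PA$,
\begin{align}
I(P,W)+D(PW\|Q^*)=d(P)\le C(\Gamma)+h(c(P)-\Gamma).\label{eq:kkt}
\end{align}
In particular, $PW=Q^*$ and $d(P)=C(\Gamma)$ for all $P\in\Pi^*$.
\end{lemma}
\begin{IEEEproof}
Let $\lambda\in\{\lambda_-,\lambda_+\}$. Concavity gives $I(P,W)\le C(\Gamma)+\lambda(c(P)-\Gamma)$ for all $P$, and equality must hold at $P^*$. Thus $P^*$ maximizes $I(P,W)-\lambda c(P)$. Differentiating from $P^*$ toward the point mass at $a$ gives $d(a)\le C(\Gamma)+\lambda(c(a)-\Gamma)$. Hence every $d(a)$ is finite, so $Q^*>0$, and averaging over $a$ gives the inequality in \eqref{eq:kkt}. The equality in \eqref{eq:kkt} is an identity.
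\end{IEEEproof}

Codes are defined as in \cite{mw}. An $(n,R)$ code has $\lceil e^{nR}\rceil$ equiprobable messages. With ideal feedback, $X_j$ may depend on the message and on $Y^{j-1}$. The code may be random, and the moments in \eqref{eq:mv} are taken over the message, the code and the channel. Let $\bar P_{\mathrm e,\fb}(n,R,\Gamma,V)$ be the minimum average error probability of feedback codes satisfying \eqref{eq:mv}. Let $M^*_{\fb}(n,\epsilon,\Gamma,V)$ be the largest number of messages for which this minimum is at most $\epsilon$. We drop the subscript for codes without feedback, and we write $M^*_{\fb}(n,\epsilon,\Gamma)$ for feedback codes satisfying \eqref{eq:as}.

A \emph{controller} $F$ is a family of conditional distributions $F(x_j|x^{j-1},y^{j-1})$. Together with $W$, it induces a law $F\circ W$ of $(X^n,Y^n)$, with output marginal $FW$. We write $W(y^n|x^n)=\prod_jW(y_j|x_j)$ and $Q^*(y^n)=\prod_jQ^*(y_j)$.

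\begin{lemma}[{cf.\ \cite[Lemmas 14 and 15]{wsa}, \cite[Lemmas 1 and 2]{mw}}]\label{lem:oneshot}
Let $\theta>0$.
\begin{enumerate}
\item For every controller $F$, there is a random $(n,R)$ feedback code under which $(X^n,Y^n)\sim F\circ W$ and whose error probability is at most
\[
(F\circ W)\Big(\log\frac{W(Y^n|X^n)}{FW(Y^n)}\le nR+\theta\Big)+e^{-\theta}.
\]
If $F$ ignores the outputs, then the code does not use feedback.
\item For every feedback code with at least $e^{nR}$ messages and every distribution $q$ on $\B^n$, the probability of correct decoding is at most
\[
\Prob\Big(\log\frac{W(Y^n|X^n)}{q(Y^n)}>nR-\theta\Big)+e^{-\theta}.
\]
\end{enumerate}
\end{lemma}

The first part is the cited random coding bound. For the second, condition on the randomness of the code. Each $y^n$ is decoded to one message, so the probability of decoding correctly while $W(Y^n|X^n)\le e^{nR-\theta}q(Y^n)$ is at most $e^{-nR}\sum_{y^n}e^{nR-\theta}q(y^n)=e^{-\theta}$.

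\section{Main Results}

In the limit, a feedback code is described by the input distribution $P_t$ that it uses near time $nt$, and by the deviation $\sqrt n\,S$ of its total cost from the mean.

\begin{definition}\label{def:schedule}
Consider any filtered probability space that carries a Brownian motion $B$. A \emph{schedule} is a progressively measurable $\PA$-valued process $(P_t)_{0\le t\le1}$ such that, almost surely,
\begin{align}
\int_0^1c(P_t)\,dt\le\Gamma\qquad\text{and}\qquad\int_0^1I(P_t,W)\,dt=C(\Gamma).\label{eq:schedule}
\end{align}
We associate with it the random variables
\[
\bar P:=\int_0^1P_t\,dt,\qquad Z:=\int_0^1\sqrt{\nu(P_t)}\,dB_t.
\]
A \emph{strategy} consists of a schedule for which $c(\bar P)$ is a.s.\ constant, and a random variable $S$ on the same space with $\E[S]=0$ and $\E[S^2]\le V$. It is \emph{open-loop} if $P_t=\bar P$ for all $t$ and $(\bar P,S)$ is independent of $B$.
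\end{definition}

By concavity, $\bar P\in\Pi^*$. Hence the quadratic variation $\nu(\bar P)$ of the integral defining $Z$ lies in $[V_{\min},V_{\max}]$, and $c(\bar P)$ is automatically constant when $\Gamma\le\Gamma^*$. In a general strategy, $S$ may depend on $Z$ in any way.

\begin{definition}
For $r\in\mathbb R$, let
\begin{align*}
\K_{\fb}(r)&:=\inf\,\Prob(Z+h(S)<r)&&\text{over all strategies},\\
\K_{\ol}(r)&:=\inf\,\Prob(Z+h(S)<r)&&\text{over all open-loop strategies},\\
\K_{\as}(r)&:=\inf\,\Prob(Z<r)&&\text{over all schedules}.
\end{align*}
For $\epsilon\in(0,1)$, let $r_{\fb}:=\sup\{r:\K_{\fb}(r)\le\epsilon\}$, and define $r_{\ol}$ and $r_{\as}$ in the same way.
\end{definition}

\begin{lemma}\label{lem:K}
Let $\K$ be any of these three functions.
\begin{enumerate}
\item $\K$ is nondecreasing, with limits $0$ at $-\infty$ and $1$ at $+\infty$.
\item If $r_1<r_2$ and $0<\K(r_2)<1$, then $\K(r_1)<\K(r_2)$.
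\item If $\Gamma<\Gamma^*$, then $\K_{\fb}$ and $\K_{\ol}$ are Lipschitz with constant $1/(\lambda_+\sqrt V)$.
\end{enumerate}
\end{lemma}

\textit{Proof:} See Appendix~\ref{app:K}.

\subsection{The Optimal SOCR}

\begin{theorem}\label{thm:main}
For every DMC, every $\Gamma>\Gamma_0$, every $V>0$ and every $\epsilon\in(0,1)$,
\begin{align}
\log M^*_{\fb}(n,\epsilon,\Gamma,V)&=nC(\Gamma)+\sqrt n\,r_{\fb}+o(\sqrt n),\label{eq:mainfb}\\
\log M^*(n,\epsilon,\Gamma,V)&=nC(\Gamma)+\sqrt n\,r_{\ol}+o(\sqrt n),\label{eq:mainol}\\
\log M^*_{\fb}(n,\epsilon,\Gamma)&=nC(\Gamma)+\sqrt n\,r_{\as}+o(\sqrt n).\label{eq:mainas}
\end{align}
If $\Gamma<\Gamma^*$, then in addition, for every $r\in\mathbb R$,
\begin{align}
\lim_{n\to\infty}\bar P_{\mathrm e,\fb}\Big(n,C(\Gamma)+\frac r{\sqrt n},\Gamma,V\Big)=\K_{\fb}(r),\qquad
\lim_{n\to\infty}\bar P_{\mathrm e}\Big(n,C(\Gamma)+\frac r{\sqrt n},\Gamma,V\Big)=\K_{\ol}(r).\label{eq:mainerr}
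\end{align}
\end{theorem}

\textit{Proof:} The converse is proved in Section~\ref{sec:converse} and the achievability in Section~\ref{sec:ach}.

\textit{Proof Outline:} For the converse, we apply Lemma~\ref{lem:oneshot} with the change-point mixture and take a weak limit of the information density, the running input composition and the cost. On the event that decoding can succeed, the limiting composition satisfies \eqref{eq:schedule}. Elsewhere we repair it at a stopping time. For the achievability, the encoder imitates a given schedule with finitely many constant-composition blocks and then realizes $S$ in a short final block.

\begin{remark}
Suppose that $\Gamma\le\Gamma^*$ and $V_{\min}>0$. Optimizing $\bar P$ for each value of $S$ gives $\K_{\ol}(r)=\inf_S\E[\Psi(r-h(S))]$, where $\Psi(x)=\Phi(x/\sqrt{V_{\min}})$ for $x\le0$ and $\Psi(x)=\Phi(x/\sqrt{V_{\max}})$ for $x>0$. When $V_{\min}=V_{\max}$ and $h$ is linear, \eqref{eq:mainol} is therefore the formula of \cite[Theorems 1 and 2]{mw}. We make no attempt to match the $O(\log n)$ remainder that \cite{mww} obtains in its regular, non-feedback case.
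\end{remark}

The variable $S$ can be eliminated from $\K_{\fb}$. What remains is an ordinary control problem with a terminal cost.

\begin{proposition}\label{prop:dual}
If $\Gamma<\Gamma^*$, then
\[
\K_{\fb}(r)=\sup_{a\ge0,\ \theta>0}\Big\{\inf_{\text{schedules}}\E[g_{a,\theta}(Z)]-\theta(V+a^2)\Big\},\qquad
g_{a,\theta}(x):=\min\Big\{1,\ \theta\big(a+h^{-1}(r-x)\big)_+^2\Big\}.
\]
\end{proposition}

\textit{Proof:} See Appendix~\ref{app:dual}.

Unless $C$ is affine in a neighborhood of $\Gamma$, the schedules are exactly the $\Pi^*$-valued processes (Section~\ref{sec:tbproof}). The inner infimum is then a $G$-expectation \cite{dhp}. It equals $u(1,0)$, where $u$ is the viscosity solution of $u_t=\frac12\min\{V_{\min}u_{xx},V_{\max}u_{xx}\}$ with $u(0,\cdot)=g_{a,\theta}$. We do not have an elementary formula for $\K_{\fb}$ when $V_{\min}<V_{\max}$ and $\Gamma<\Gamma^*$. The next two subsections give explicit formulas in the settings of \cite{mw} and \cite{wsa}.

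\subsection{A Closed Form for Simple-Dispersion Channels}

\begin{theorem}\label{thm:closed}
Suppose that $\Gamma<\Gamma^*$, that $C$ is differentiable at $\Gamma$, and that $V_{\min}=V_{\max}=:V(\Gamma)>0$. Let $z=\Phi^{-1}(\epsilon)$ and $v=C'(\Gamma)^2V/V(\Gamma)$. For $\alpha\ge z$, define
\begin{align*}
m_1(\alpha)&:=\int_z^\alpha(\alpha-x)\phi(x)\,dx=\alpha(\Phi(\alpha)-\epsilon)+\phi(\alpha)-\phi(z),\\
m_2(\alpha)&:=\int_z^\alpha(\alpha-x)^2\phi(x)\,dx=(1+\alpha^2)(\Phi(\alpha)-\epsilon)+\alpha\phi(\alpha)-(2\alpha-z)\phi(z).
\end{align*}
Then the equation $m_2(\alpha)-m_1(\alpha)^2=v$ has a unique solution $\alpha>z$, and
\begin{align}
r_{\fb}=\sqrt{V(\Gamma)}\,\big(\alpha-m_1(\alpha)\big).\label{eq:closed}
\end{align}
\end{theorem}

\textit{Proof:} See Section~\ref{sec:closedproof}.

The optimal scheme needs feedback only once, just before the end of the block. At that time the encoder computes the standardized information density $\xi$. If $\xi>\alpha$, the message is safe, and the encoder stays at a baseline cost slightly below $n\Gamma$. If $z\le\xi\le\alpha$, it pays for exactly the shortfall $\alpha-\xi$. If $\xi<z$, it gives up and again stays at the baseline.

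\begin{remark}
As $\alpha\downarrow z$, we have $m_1=O((\alpha-z)^2)$ and $m_2\sim\phi(z)(\alpha-z)^3/3$. Hence, as $V\to0$,
\[
r_{\fb}-\sqrt{V(\Gamma)}\,z\ \sim\ \sqrt{V(\Gamma)}\,\big(3v/\phi(z)\big)^{1/3}.
\]
Without feedback, the corresponding gain over the a.s.\ constraint is only $O(v)$, because $\Phi''$ is bounded.
\end{remark}

\subsection{Timid/Bold Coding Is Optimal}

\begin{theorem}\label{thm:tb}
Suppose either that there is no cost constraint, or that $\Gamma\le\Gamma^*$ and $C$ is not affine on any neighborhood of $\Gamma$. Let $\sigma_-=\sqrt{V_{\min}}$ and $\sigma_+=\sqrt{V_{\max}}$. If $\sigma_+=0$, then $r_{\as}=0$. Otherwise,
\begin{align}
r_{\as}=\begin{cases}
\sigma_-\,\Phi^{-1}\Big(\dfrac{\epsilon(\sigma_-+\sigma_+)}{2\sigma_-}\Big)&\text{if }\epsilon\le\dfrac{\sigma_-}{\sigma_-+\sigma_+},\\[3mm]
-\sigma_+\,\Phi^{-1}\Big(\dfrac{(1-\epsilon)(\sigma_-+\sigma_+)}{2\sigma_+}\Big)&\text{otherwise.}
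\end{cases}\label{eq:tb}
\end{align}
\end{theorem}

\textit{Proof:} See Section~\ref{sec:tbproof}.

For unconstrained channels with $V_{\min}>0$, \eqref{eq:tb} is the rate achieved in \cite[Theorem 2]{wsa}. Thus \eqref{eq:mainas} shows that this rate is optimal, and it improves the converse in \cite[Theorem 4]{wsa} whenever those two bounds differ.

\subsection{The Gain from Feedback}

\begin{theorem}\label{thm:gain}
Let $\Gamma<\Gamma^*$.
\begin{enumerate}
\item For every $\epsilon\in(0,1)$, we have $r_{\fb}>r_{\ol}$ if and only if $V_{\max}>0$.
\item There is a finite $r_0$ such that $\bar P_{\mathrm e,\fb}(n,C(\Gamma)+r_0/\sqrt n,\Gamma,V)\to0$. If $C$ is differentiable at $\Gamma$ and $C'(\Gamma)^2V\ge V_{\min}$, one can take $r_0=0$.
\item If $V_{\min}>0$, then $r_{\fb}-r_{\ol}\to\infty$ as $\epsilon\to0$.
\end{enumerate}
\end{theorem}

\textit{Proof:} See Section~\ref{sec:gainproof}.

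\section{Supplementary Lemmas}

For a closed interval $J\subset[0,\Gamma]$, let $\mathcal N_J$ be the set of paths $N_t=\int_0^tp_s\,ds$, with $p_s\in\PA$, that satisfy
\begin{align}
N_tW=tQ^*\ \text{ for all }t\in[0,1],\qquad d(N_1)\ge C(\Gamma),\qquad c(N_1)\in J.\label{eq:paths}
\end{align}
This set is compact in the uniform norm, by the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{lem:paths}
A path $(p_t)$ satisfies \eqref{eq:schedule} if and only if its integral belongs to $\mathcal N_{[0,\Gamma]}$.
\end{lemma}
\begin{IEEEproof}
Suppose that $c(N_1)\le\Gamma$. By Lemma~\ref{lem:kkt}, we have $d(N_1)\le C(\Gamma)$ and
\[
\int_0^1I(p_t,W)\,dt=d(N_1)-\int_0^1D(p_tW\|Q^*)\,dt.
\]
The left side therefore equals $C(\Gamma)$ if and only if $d(N_1)\ge C(\Gamma)$ and $p_tW=Q^*$ for almost every $t$.
\end{IEEEproof}

For $P\in\PA$, let $[P]_\ell$ be the $\ell$-type obtained by rounding each $\ell P(a)$ down to an integer and assigning the remainder to a fixed cheapest letter. Then
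\begin{align}
c([P]_\ell)\le c(P),\qquad\|[P]_\ell-P\|_1\le2|\A|/\ell.\label{eq:round}
\end{align}
A \emph{$P$-block} of length $\ell$ is an input drawn uniformly from the type class of $[P]_\ell$.

\begin{lemma}\label{lem:block}
Let $X^\ell$ be a $P$-block, where $\ell\ge2$. Let $Q^{cc}$ be the law of the output $Y^\ell$, and let $T=\ell^{-1/2}\sum_{j}(i(X_j,Y_j)-d(X_j))$.
\begin{enumerate}
\item $D(Q^{cc}\|(Q^*)^{\ell})\le\ell D(PW\|Q^*)+\kappa\log\ell$, where $\kappa$ does not depend on $P$ or $\ell$.
\item From $P$, $T$ and an independent uniform random variable, one can compute a standard Gaussian $\xi$ such that $\E[(T-\sqrt{\nu(P)}\,\xi)^2]$ is at most $4\max_a\nu(a)$ and, for each fixed $P$, tends to $0$ as $\ell\to\infty$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Write $\pi=[P]_\ell$. The type class has probability at least $(\ell+1)^{-|\A|}$ under $\pi^\ell$, so $Q^{cc}\le(\ell+1)^{|\A|}(\pi W)^\ell$. Every coordinate of $Q^{cc}$ has marginal $\pi W$. Hence
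\[
D(Q^{cc}\|(Q^*)^\ell)\le|\A|\log(\ell+1)+\ell D(\pi W\|Q^*).
\]
By \eqref{eq:round}, the positivity of $Q^*$ and the continuity bound for entropy \cite[Lemma 2.7]{ck}, replacing $\pi$ by $P$ changes $D(\pi W\|Q^*)$ by $O(\ell^{-1}\log\ell)$. This proves the first part.

Let $G$ be the CDF of $T$, let $\omega$ be uniform on $(0,1)$, and set $\xi=\Phi^{-1}\big((1-\omega)G(T-)+\omega G(T)\big)$. Then $\xi$ is standard Gaussian and $T=G^{-1}(\Phi(\xi))$. The mean square in question is therefore the squared $L^2$ distance between the quantile functions of $T$ and of $N(0,\nu(P))$. Now $\sqrt\ell\,T$ is distributed as a sum of $\ell$ independent, centered, uniformly bounded terms, and $\E[T^2]=\nu(\pi)\to\nu(P)$. So $T$ converges to $N(0,\nu(P))$ in law and in second moment, which implies $L^2$ convergence of the quantile functions. The uniform bound follows from the triangle inequality.
\end{IEEEproof}

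\section{Proof of the Converse}\label{sec:converse}

We treat the three settings of Theorem~\ref{thm:main} together and write $\K$ for the corresponding function. Consider any sequence of admissible codes with $n\to\infty$ and with at least $\exp(nC(\Gamma)+r\sqrt n)$ messages. We show that their error probabilities $\epsilon_n$ satisfy
\begin{align}
\liminf_{n\to\infty}\epsilon_n\ge\K(r).\label{eq:conv}
\end{align}
By passing to a subsequence, we may assume that $\epsilon_n$ converges.

\textbf{The Auxiliary Distribution}

Let $q$ be the uniform mixture of the distributions $Q^{j}\times(Q^*)^{n-j}$, where $1\le j\le n$ and $Q$ ranges over the $j$-types on $\B$. There are at most $(n+1)^{|\B|+1}$ components. Let $\hat Q_j$ be the type of $Y^j$. Keeping only the best component gives
\begin{align}
\log\frac{q(Y^n)}{Q^*(Y^n)}\ge nG_n-(|\B|+1)\log(n+1),\qquad G_n:=\max_{1\le j\le n}\frac jnD(\hat Q_j\|Q^*).\label{eq:q}
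\end{align}
At the times $t=j/n$, define
\[
U^n_t:=\frac1{\sqrt n}\sum_{l\le j}\big(i(X_l,Y_l)-d(X_l)\big),\qquad N^n_t(a):=\frac1n\sum_{l\le j}\one\{X_l=a\},
\]
and interpolate linearly. Under \eqref{eq:mv}, let $S_n=\sqrt n\,(c(N^n_1)-\E[c(N^n_1)])$. Pass to a subsequence along which $\E[c(N^n_1)]\to\gamma\le\Gamma$, and let $J=\{\gamma\}$. Under \eqref{eq:as}, let $S_n=0$ and $J=[0,\Gamma]$. In both cases, Lemma~\ref{lem:kkt} and the monotonicity of $h$ give
\begin{align}
\sqrt n\,\big(d(N^n_1)-C(\Gamma)\big)\le h(S_n).\label{eq:dh}
\end{align}
Apply the second part of Lemma~\ref{lem:oneshot} with $\theta=n^{1/4}$ and use \eqref{eq:q}. We obtain $1-\epsilon_n\le\Prob(\mathcal E_n)+o(1)$, where
\begin{align}
\mathcal E_n:=\Big\{U^n_1+\sqrt n\,\big(d(N^n_1)-C(\Gamma)\big)-\sqrt n\,G_n\ge r-\eta_n\Big\}\label{eq:En}
\end{align}
and $\eta_n\to0$ is deterministic. By \eqref{eq:dh} and $G_n\ge0$, the following hold on $\mathcal E_n$:
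\begin{align}
U^n_1+h(S_n)\ge r-\eta_n,\qquad d(N^n_1)\ge C(\Gamma)+\frac{r-\eta_n-U^n_1}{\sqrt n},\qquad G_n\le\frac{U^n_1+h(S_n)-r+\eta_n}{\sqrt n}.\label{eq:three}
\end{align}
Pinsker's inequality gives $\frac jn\|\hat Q_j-Q^*\|_1\le\sqrt{2G_n}$ for all $j$. Moreover, each coordinate of $j\hat Q_j-nN^n_{j/n}W$ is a martingale in $j$ with bounded increments, even with feedback. By Doob's inequality,
\begin{align}
\sup_{0\le t\le1}\|N^n_tW-tQ^*\|_1\le\sqrt{2G_n}+\zeta_n,\qquad\text{where }\zeta_n\to0\text{ in probability}.\label{eq:prefix}
\end{align}

\textbf{Passing to the Limit}

At the times $j/n$, both $U^n$ and $(U^n)^2-\nu(N^n)$ are martingales with respect to $\sigma(X^j,Y^j)$. The increments of $U^n$ are $O(n^{-1/2})$, so Burkholder's inequality gives $\E[(U^n_t-U^n_s)^4]\le\mathrm{const}\cdot(t-s)^2$. The paths $N^n$ are uniformly Lipschitz, and $\E[S_n^2]\le V$. Hence $(U^n,N^n,S_n,\one_{\mathcal E_n})$ is tight. Along a subsequence it converges in law to a limit $(U,N,S,\one_{\mathcal E})$, with uniform convergence in the two path coordinates.

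By uniform integrability and Fatou's lemma, $\E[S]=0$ and $\E[S^2]\le V$. The fourth-moment bound lets the martingale property pass to the limit. Thus $U$ and $U^2-\nu(N)$ are continuous martingales in the filtration generated by $(U,N)$, and hence in its usual augmentation. Also $N_t=\int_0^t\dot N_s\,ds$, where $\dot N$ is the left derivative, which we take to be progressively measurable and $\PA$-valued. Finally, $c(N_1)\in J$ a.s. From \eqref{eq:three} and \eqref{eq:prefix}, we conclude that
\begin{align}
1-\lim_n\epsilon_n\le\Prob(\mathcal E),\qquad\text{and a.s.\ on }\mathcal E,\quad U_1+h(S)\ge r\ \text{ and }\ N\in\mathcal N_J.\label{eq:limit}
\end{align}
If $\Prob(\mathcal E)=0$, then \eqref{eq:conv} is trivial. We may therefore assume that $\mathcal N_J$ is nonempty.

\textbf{Codes with Feedback}

Adjoin an independent Brownian motion $B'$ and set
\[
B_t:=\int_0^t\frac{\one\{\nu(\dot N_s)>0\}}{\sqrt{\nu(\dot N_s)}}\,dU_s+\int_0^t\one\{\nu(\dot N_s)=0\}\,dB'_s.
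\]
By L\'evy's characterization, $B$ is a Brownian motion, and $U_t=\int_0^t\sqrt{\nu(\dot N_s)}\,dB_s$.

The process $\dot N$ need not satisfy \eqref{eq:schedule} outside $\mathcal E$, so we modify it. Let $\tau$ be the largest $t\in[0,1]$ such that $N$ agrees on $[0,t]$ with some member of $\mathcal N_J$. It exists because $\mathcal N_J$ is compact. The event $\{\tau\ge t\}$ depends only on the restriction of $N$ to $[0,t]$. Hence $\tau$ is a stopping time of the right-continuous filtration. On $\mathcal E$, we have $\tau=1$.

If $\tau<1$, consider the set of $p\in\PA$ such that
\[
pW=Q^*,\qquad d(N_\tau)+(1-\tau)d(p)\ge C(\Gamma),\qquad c(N_\tau)+(1-\tau)c(p)\in J.
\]
This set is compact and convex. It is nonempty, since it contains the average slope over $[\tau,1]$ of any member of $\mathcal N_J$ that agrees with $N$ up to time $\tau$. Let $p^\circ$ be its element of least Euclidean norm, which is a measurable function of $(\tau,N_\tau)$.

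Define $P_t=\dot N_t$ for $t\le\tau$ and $P_t=p^\circ$ for $t>\tau$. The integral of this process always lies in $\mathcal N_J$. By Lemma~\ref{lem:paths}, $(P_t)$ is a schedule. Under \eqref{eq:mv}, its total cost is the constant $\gamma$, so it forms a strategy together with $S$. Under \eqref{eq:as}, we have $S=0$. Since $Z=U_1$ on $\{\tau=1\}$, \eqref{eq:limit} gives
\[
\Prob(\mathcal E)\le\Prob(Z+h(S)\ge r)\le1-\K(r),
\]
which proves \eqref{eq:conv}.

\textbf{Codes without Feedback}

Given $X^n$, the terms of $U^n_1$ are now independent. Hence, for each real $s$, the conditional characteristic function of $U^n_1$ at $s$ equals $\exp(-s^2\nu(N^n_1)/2)+O(n^{-1/2})$, uniformly in $X^n$. Both $N^n_1$ and $S_n$ are functions of $X^n$. In the limit, therefore, $U_1$ is Gaussian with mean $0$ and variance $\nu(N_1)$, conditionally on $(N_1,S)$.

On $\mathcal E$, \eqref{eq:paths} and Lemma~\ref{lem:kkt} show that $N_1$ belongs to the set $\{P\in\Pi^*:c(P)=\gamma\}$. Let $\bar P=N_1$ when $N_1$ is in this set, and let $\bar P$ be a fixed element of the set otherwise. With an independent Brownian motion, $(\bar P,S)$ is an open-loop strategy. Then \eqref{eq:limit} gives $\Prob(\mathcal E)\le\Prob(\sqrt{\nu(\bar P)}B_1+h(S)\ge r)\le1-\K_{\ol}(r)$, which again proves \eqref{eq:conv}.

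\section{Proof of Achievability}\label{sec:ach}

Let $r<r'$. We show that, in each of the three settings, there are admissible codes of rate $C(\Gamma)+r/\sqrt n$ whose error probabilities satisfy
\begin{align}
\limsup_{n\to\infty}\epsilon_n\le\K(r').\label{eq:ach}
\end{align}
Fix $\eta>0$. Fix also a strategy, an open-loop strategy or a schedule, according to the setting. In the last case, set $S=0$. When $\Gamma\ge\Gamma^*$, we may also take $S=0$, because $h\le0$. Let $P^\circ:=\E[\bar P]\in\Pi^*$ and $\gamma:=c(P^\circ)\le\Gamma$.

\textbf{Discretizing the Strategy}

For an integer $K\ge1$, define
\[
\hat P_0:=P^\circ,\qquad\hat P_k:=K\int_{(k-1)/K}^{k/K}P_t\,dt\quad(1\le k\le K),\qquad\xi_k:=\sqrt K\,\big(B_{(k+1)/K}-B_{k/K}\big)\quad(0\le k<K),
\]
and let $\xi_K$ be an independent standard Gaussian. Because of the delay of one interval, each $\xi_k$ is independent of $(\hat P_0,\xi_0,\ldots,\xi_{k-1},\hat P_k)$. Let
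\[
Z_K:=\frac1{\sqrt{K+1}}\sum_{k=0}^K\sqrt{\nu(\hat P_k)}\,\xi_k.
\]
Lebesgue's differentiation theorem gives $\hat P_{\lfloor Kt\rfloor}\to P_t$ for almost every $t$. By the It\^o isometry and bounded convergence, $Z_K\to Z$ in $L^2$ as $K\to\infty$. For an open-loop strategy, we instead take $K=0$, $\hat P_0=\bar P$ and $\xi_0=B_1$, so that $Z_0=Z$. In all cases, Lemmas~\ref{lem:kkt} and~\ref{lem:paths} give
\begin{align}
\hat P_kW=Q^*,\qquad\frac1{K+1}\sum_{k=0}^Kd(\hat P_k)=C(\Gamma),\qquad\frac1{K+1}\sum_{k=0}^Kc(\hat P_k)\le\Gamma.\label{eq:stages}
\end{align}
For a strategy, the last average is exactly $\gamma$.

Next, approximate $S$ in $L^2$ by a function of $S$ with finitely many values, center it, and multiply it by a constant slightly less than $1$. This gives $\hat S$ with $\E[\hat S]=0$ and $\E[\hat S^2]<V$. If $S=0$, take $\hat S=0$. Since $r<r'$, we can fix $K$ and $\hat S$ so that
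\begin{align}
\Prob(Z_K+h(\hat S)\le r)\le\Prob(Z+h(S)<r')+\eta.\label{eq:disc}
\end{align}
Let $\mathcal L$ denote the joint law of $(\hat P_0,\xi_0,\ldots,\hat P_K,\xi_K,\hat S)$.

\textbf{The Controller}

Let $\ell=\lfloor(n-n^{3/4})/(K+1)\rfloor$ and $m=n-(K+1)\ell$, so that $m\sim n^{3/4}$. For $k=0,\ldots,K$, the encoder does the following.
\begin{enumerate}
\item It draws $\hat P_k$ from its conditional law under $\mathcal L$, given the values $(\hat P_0,\xi_0,\ldots,\hat P_{k-1},\xi_{k-1})$ generated so far.
\item It sends a $\hat P_k$-block of length $\ell$.
\item From the feedback, it computes the variables $T_k$ and $\xi_k$ of Lemma~\ref{lem:block} for this block.
\end{enumerate}
It then draws $\hat S$ from its conditional law under $\mathcal L$. Each $\xi_k$ computed in this way is standard Gaussian and independent of everything that precedes its block. By induction, the simulated vector has exactly the law $\mathcal L$, for every $n$.

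Finally, let $u=\hat S\sqrt n/m$, which is $O(n^{-1/4})$. The encoder sends a $\tilde P$-block of length $m$, where $\tilde P=P^\circ$ if $u=0$, and $\tilde P$ is a fixed capacity-cost-achieving distribution for the cost $\Gamma+u$ otherwise. The second case arises only when $\gamma=\Gamma<\Gamma^*$. Thus $c(\tilde P)=\gamma+u$ for large $n$. By Lemma~\ref{lem:kkt},
\[
C(\Gamma)+h(u)+o(|u|)=I(\tilde P,W)=d(\tilde P)-D(\tilde PW\|Q^*)\le d(\tilde P)\le C(\Gamma)+h(u).
\]
Since $\hat S$ takes finitely many values, it follows that, uniformly,
\begin{align}
m\,d(\tilde P)=mC(\Gamma)+\sqrt n\,h(\hat S)+o(\sqrt n),\qquad mD(\tilde PW\|Q^*)=o(\sqrt n).\label{eq:last}
\end{align}
The conditional laws of $X_j$ given $(X^{j-1},Y^{j-1})$ under this procedure form a controller $F$, and $(X^n,Y^n)\sim F\circ W$. In the open-loop case, $(\hat P_0,\hat S)$ is independent of $\xi_0$ and can be drawn in advance, so $F$ ignores the outputs.

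\textbf{Meeting the Cost Constraint}

By \eqref{eq:round},
\[
\sum_{j=1}^nc(X_j)=\ell\sum_{k=0}^Kc(\hat P_k)+m\gamma+\sqrt n\,\hat S-\Delta_n,
\]
where $0\le\Delta_n\le\Delta$ for a constant $\Delta$ independent of $n$. For a strategy, this equals $n\gamma+\sqrt n\,\hat S-\Delta_n$. Its mean is at most $n\Gamma$. Its standard deviation is at most $(n\E[\hat S^2])^{1/2}+\Delta$, which is less than $\sqrt{nV}$ for large $n$. Hence \eqref{eq:mv} holds. For a schedule, $\hat S=0$ and \eqref{eq:stages} gives \eqref{eq:as}.

\textbf{Analysis of the Scheme}

Given all that precedes a block, and the distribution chosen for it, the output of the block has the law $Q^{cc}$ of Lemma~\ref{lem:block}. The chain rule and convexity of divergence, together with Lemma~\ref{lem:block}, \eqref{eq:stages} and \eqref{eq:last}, give
\[
D(FW\|(Q^*)^n)\le(K+2)\kappa\log n+\E[mD(\tilde PW\|Q^*)]=o(\sqrt n).
\]
The negative part of a log-likelihood ratio has expectation at most $1$. Hence $n^{-1/2}\log(FW(Y^n)/Q^*(Y^n))\to0$ in $L^1$.

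By \eqref{eq:round}, \eqref{eq:stages} and \eqref{eq:last}, we have $\sum_jd(X_j)=nC(\Gamma)+\sqrt n\,h(\hat S)+o(\sqrt n)$. The sum of $i(X_j,Y_j)-d(X_j)$ over the final block has mean zero and variance $O(m)=o(n)$. The law of $\hat P_k$ does not depend on $n$, so Lemma~\ref{lem:block} and bounded convergence give $T_k-\sqrt{\nu(\hat P_k)}\,\xi_k\to0$ in $L^2$. Combining these facts,
\[
\frac1{\sqrt n}\Big(\log\frac{W(Y^n|X^n)}{FW(Y^n)}-nC(\Gamma)\Big)\ \longrightarrow\ Z_K+h(\hat S)\quad\text{in law}.
\]
The first part of Lemma~\ref{lem:oneshot}, with $\theta=n^{1/4}$, now gives codes with $\limsup_n\epsilon_n\le\Prob(Z_K+h(\hat S)\le r)$. Using \eqref{eq:disc}, optimizing over the strategy or schedule, and letting $\eta\to0$ proves \eqref{eq:ach}.

\textbf{Completing the Proof of Theorem~\ref{thm:main}}

Let $r^*=\sup\{r:\K(r)\le\epsilon\}$, which is finite by Lemma~\ref{lem:K}. If $r>r^*$, then $\K(r)>\epsilon$. By \eqref{eq:conv}, the optimal code size is then less than $\exp(nC(\Gamma)+r\sqrt n)$ for all large $n$. If $r<r^*$, choose $r<r'<r''<r^*$. Then $\K(r'')\le\epsilon$, so $\K(r')<\epsilon$ by the second part of Lemma~\ref{lem:K}. By \eqref{eq:ach}, the optimal code size is at least $\exp(nC(\Gamma)+r\sqrt n)$ for all large $n$. This proves \eqref{eq:mainfb}--\eqref{eq:mainas}. Finally, \eqref{eq:mainerr} follows from \eqref{eq:conv}, \eqref{eq:ach} and the continuity in Lemma~\ref{lem:K}.

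\section{Proofs of the Remaining Theorems}

We use the Dambis--Dubins--Schwarz theorem \cite[Section 3.4]{ks} in the following form. For every schedule, on an extended space,
\begin{align}
Z=\tilde B_\Theta,\qquad\Theta:=\nu(\bar P)\in[V_{\min},V_{\max}],\label{eq:dds}
\end{align}
where $\tilde B$ is a Brownian motion and $\Theta$ is a stopping time in a common filtration.

\subsection{Proof of Theorem~\ref{thm:closed}}\label{sec:closedproof}

We have $m_1'=\Phi(\alpha)-\epsilon$ and $m_2'=2m_1$. Hence
\[
(m_2-m_1^2)'=2m_1\,(1-\Phi(\alpha)+\epsilon)\ge2\epsilon m_1.
\]
So $m_2-m_1^2$ increases strictly from $0$ to $\infty$, and $\alpha$ is well defined.

Let $\sigma=\sqrt{V(\Gamma)}$, $b=\alpha-z$ and $\rho=\sigma(\alpha-m_1)$. By \eqref{eq:dds}, $\xi:=Z/\sigma$ is standard Gaussian for every schedule. Given a strategy, let $H:=m_1+C'(\Gamma)S/\sigma$. Then
\[
\E[H^2]\le m_1^2+v=m_2,\qquad\{Z+h(S)<\rho\}=\{\xi+H<\alpha\}.
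\]
Define $H^*:=(\alpha-\xi)\one\{z\le\xi\le\alpha\}$, whose first two moments are $m_1$ and $m_2$. If $\xi+H\ge\alpha$, then $H^2\ge(\alpha-\xi)_+^2$. Therefore, pointwise,
\[
\one\{\xi+H<\alpha\}+\frac{H^2}{b^2}\ \ge\ \min\Big\{1,\frac{(\alpha-\xi)_+^2}{b^2}\Big\}\ =\ \one\{\xi<z\}+\frac{(H^*)^2}{b^2}.
\]
Taking expectations gives $\Prob(\xi+H<\alpha)\ge\epsilon$.

Conversely, the choice $S=\sigma(H^*-m_1)/C'(\Gamma)$ has mean $0$ and variance $V$, and $\xi+H^*<\alpha$ holds exactly when $\xi<z$. Thus $\K_{\fb}(\rho)=\epsilon$. The second part of Lemma~\ref{lem:K} gives $r_{\fb}=\rho$.

\subsection{Proof of Theorem~\ref{thm:tb}}\label{sec:tbproof}

We first check that every schedule has $P_t\in\Pi^*$ for almost every $t$. Without a cost constraint, this is immediate from \eqref{eq:schedule}. Otherwise $c(\bar P)=\Gamma$, and
\[
C(\Gamma)=\int_0^1I(P_t,W)\,dt\le\int_0^1C(c(P_t))\,dt\le C(\Gamma).
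\]
Equality in Jensen's inequality means that $C$ is affine on the convex hull of the essential range of $t\mapsto c(P_t)$. If this function were not constant, $\Gamma$ would be interior to that hull, contrary to the hypothesis. So $c(P_t)=\Gamma$ and $I(P_t,W)=C(\Gamma)$ almost everywhere. Conversely, every progressively measurable $\Pi^*$-valued process is a schedule.

Since $\Pi^*$ is convex, $\K_{\as}(r)$ is thus the infimum of $\Prob(Z_1<r)$ over all processes $Z_t=\int_0^t\sigma_s\,dB_s$ with $\sigma_s\in[\sigma_-,\sigma_+]$. The solution of this control problem is due to McNamara \cite{mcnamara}; see also \cite{wsa,pz}. We include a short verification.

Suppose first that $\sigma_->0$. Let $\varsigma(x)=\sigma_-$ for $x\le0$ and $\varsigma(x)=\sigma_+$ for $x>0$, and define
\[
\Lambda(x):=\frac2{\sigma_-+\sigma_+}\int_{-\infty}^x\phi\big(y/\varsigma(y)\big)\,dy.
\]
This is a twice continuously differentiable CDF, with $\Lambda''(x)=-x\Lambda'(x)/\varsigma(x)^2$. Put $x_t=(r-Z_t)/\sqrt{1-t}$ for $t<1$. By It\^o's formula, the drift of $\Lambda(x_t)$ is
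\[
\frac{x_t\Lambda'(x_t)}{2(1-t)}\Big(1-\frac{\sigma_t^2}{\varsigma(x_t)^2}\Big)\ \ge\ 0.
\]
As $t\to1$, $\Lambda(x_t)$ tends to $\one\{Z_1<r\}$ on the event $\{Z_1\ne r\}$. Hence $\Lambda(r)\le\Prob(Z_1\le r)$ for all $r$. Since $\Lambda$ is continuous, also $\Lambda(r)\le\Prob(Z_1<r)$.

The equation $dZ_t=\varsigma(r-Z_t)\,dB_t$ has a weak solution, because $\varsigma$ lies between positive constants \cite[Theorem 5.5.4]{ks}. For this solution the drift vanishes, so $\Lambda(r)\ge\Prob(Z_1<r)$ by Fatou's lemma. Therefore $\K_{\as}=\Lambda$, and inverting $\Lambda$ gives \eqref{eq:tb}.

Now let $\sigma_-=0<\sigma_+$. For $r\le0$, the choice $\sigma_t\equiv0$ gives $\K_{\as}(r)=0$. For $r>0$, \eqref{eq:dds} and the reflection principle give $\Prob(Z_1\ge r)\le2\Phi(-r/\sigma_+)$. Equality is attained by using $\sigma_+$ until $Z_t$ reaches $r$, and $0$ afterwards. This again gives \eqref{eq:tb}. Finally, if $\sigma_+=0$, then $Z_1=0$ and $r_{\as}=0$.

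\subsection{Proof of Theorem~\ref{thm:gain}}\label{sec:gainproof}

\textit{Part 1.} If $V_{\max}=0$, then $Z=0$ for every schedule, and so $\K_{\fb}=\K_{\ol}$. Suppose that $V_{\max}>0$, and let $r=r_{\ol}$. By continuity, $\K_{\ol}(r)=\epsilon$. The admissible laws of $(\bar P,S)$ form a weakly compact set, on which $\Prob(\sqrt{\nu(\bar P)}B_1+h(S)<r)$ is lower semicontinuous. Hence an optimal open-loop strategy exists.

This strategy has $\Prob(\nu(\bar P)>0)>0$. Otherwise $\Prob(h(S)<r)=\epsilon$, and replacing $\bar P$ on this event by a maximizer of $\nu$ over $\Pi^*$ would do strictly better. Choose $L$ such that $\Prob(\nu(\bar P)>0,\ |S|\le L)>0$. For every $\delta>0$, the event
\[
A:=\{|S|\le L,\ \ r-\lambda_+\delta\le Z+h(S)<r\}
\]
then has a probability $p>0$. Let $S'=S+\delta\one_A$ and $w=(2L+\delta)\delta p/V$, with $\delta$ so small that $w<1$. We have
\[
\Prob(Z+h(S')<r)\le\epsilon-p,\qquad\E[S']=\delta p,\qquad\E[(S')^2]\le(1+w)V.
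\]
Let $S''$ equal $0$ on an independent event of probability $w$, and $S'-\delta p$ otherwise. Then $\E[S'']=0$ and $\E[(S'')^2]\le V$, so $\K_{\fb}(r-\lambda_-\delta p)\le\epsilon-p+w$. By the Lipschitz bound in Lemma~\ref{lem:K},
\[
\K_{\fb}(r)\le\epsilon-p\Big(1-\frac{(2L+\delta)\delta}V-\frac{\lambda_-\delta}{\lambda_+\sqrt V}\Big).
\]
This is less than $\epsilon$ for small $\delta$. By continuity, $r_{\fb}>r$.

\textit{Part 2.} Use a constant schedule with $\nu(P_t)=V_{\min}$. Let $H=(x-Z)_+/\lambda_+$, where $x$ is so negative that $\E[H^2]\le V$, and let $S=H-\E[H]$. Then
\[
Z+h(S)\ge Z+\lambda_+H-\lambda_-\E[H]\ge x-\lambda_-\E[H]=:r_0.
\]
Hence $\K_{\fb}(r_0)=0$. If $C$ is differentiable at $\Gamma$ and $C'(\Gamma)^2V\ge V_{\min}$, then $S=-Z/C'(\Gamma)$ is admissible and gives $\K_{\fb}(0)=0$. Both claims now follow from \eqref{eq:mainerr}.

\textit{Part 3.} By Part 2, $r_{\fb}\ge r_0$ for all $\epsilon$. Every open-loop strategy has $\Prob(S\le\sqrt{2V})\ge1/2$. Hence, for every $r$,
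\[
\K_{\ol}(r)\ge\frac12\min_{V_{\min}\le s\le V_{\max}}\Phi\Big(\frac{r-h(\sqrt{2V})}{\sqrt s}\Big)>0.
\]
It follows that $r_{\ol}\to-\infty$ as $\epsilon\to0$.

\appendices

\section{Proof of Lemma~\ref{lem:K}}\label{app:K}

Monotonicity is clear. The choice $P_t\equiv P^*$, $S=0$ is always admissible, and the limits follow from Chebyshev's inequality because $\E[Z^2]\le V_{\max}$ and $\E[h(S)^2]\le\lambda_-^2V$. The modifications below preserve the open-loop property.

For the third part, take a strategy and $\eta\in(0,1)$. Let $S'=-(1-\eta)\sqrt V$ on an independent event of probability $\eta$, and let $S'=S+\eta\sqrt V$ otherwise. Then $\E[S']=0$ and $\E[(S')^2]\le(1-\eta^2)V$. Outside that event, $h(S')\ge h(S)+\lambda_+\eta\sqrt V$. Therefore $\K(r+\lambda_+\eta\sqrt V)\le\K(r)+\eta$, as required.

For the second part, write $\beta=\K(r_2)\in(0,1)$. Suppose first that $\Gamma<\Gamma^*$ and that $\K$ is $\K_{\fb}$ or $\K_{\ol}$. Let $\delta=(r_2-r_1)/(2\lambda_-)$. Choose $L>0$ such that $\Prob(Z+h(L)<r_2)\le\beta/2$ for every schedule. Let $\eta\in(0,1)$ be so small that $w:=\eta V/L^2$ satisfies $w<1$ and $wL\le\delta$. Take a strategy with $\Prob(Z+h(S)<r_2)\le\beta+\eta^2$.

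Let $S'=L$ on an independent event of probability $w$, and let $S'=(1-\eta)S$ otherwise. Then $\E[S']=wL$ and $\E[(S')^2]\le(1-\eta)^2V+\eta V\le V$, so $S'':=S'-wL$ is admissible. On that event, $S''\ge L-\delta$. Outside it, $S''\ge S-2\delta$ unless $\eta|S|>\delta$. Since $h$ is nondecreasing and $\lambda_-$-Lipschitz,
\[
\K(r_1)\le w\frac\beta2+(1-w)\Big(\beta+\eta^2+\frac{\eta^2V}{\delta^2}\Big).
\]
As $w$ is proportional to $\eta$, the right side is less than $\beta$ for small $\eta$.

In the remaining cases, $\K=\K_{\as}$ or $h\le0$. Then $\K(r)$ is the infimum of $\Prob(Z<r)$ over a class of schedules that does not depend on $r$. Use \eqref{eq:dds}, and let $\tau$ be the first time at which $\tilde B$ hits $x=(r_1+r_2)/2$. The event $\{\tau\le\Theta\}$ contains $\{Z\ge r_2\}$ if $x\ge0$, and it contains $\{Z<r_1\}$ if $x<0$. By the strong Markov property, $\tilde B$ remains in $(r_1,r_2)$ throughout $[\tau,\tau+V_{\max}]$ with a probability $\pi>0$, independently of this event. The constant $\pi$ does not depend on the schedule. Hence
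\[
\Prob(Z<r_2)-\Prob(Z<r_1)\ge\pi\min\{\Prob(Z<r_1),\,1-\Prob(Z<r_2)\}.
\]
If $\K(r_1)=\beta$, then along a minimizing sequence for $\K(r_2)$ the left side tends to $0$, while the right side tends to $\pi\min\{\beta,1-\beta\}>0$. This contradiction completes the proof.

\section{Proof of Proposition~\ref{prop:dual}}\label{app:dual}

The value $\K_{\fb}(r)$ is unchanged if $\E[S]=0$ is relaxed to $\E[S]\le0$, since centering such an $S$ increases it and lowers its second moment. Consider the triples $\big(\Prob(Z+h(S)<r),\E[S],\E[S^2]\big)$ over all schedules and all square-integrable $S$. They form a convex set, because one can choose between two such pairs by tossing a coin at time $0$. The choice $S\equiv-\sqrt V/2$ satisfies both moment constraints strictly. By Lagrange duality,
\[
\K_{\fb}(r)=\sup_{\mu,\theta\ge0}\ \inf\ \E\big[\one\{S<h^{-1}(r-Z)\}+\mu S+\theta(S^2-V)\big].
\]
Increasing $\theta$ by $\delta$ lowers the inner infimum by at most $\delta V$, so we may restrict to $\theta>0$. With $a=\mu/(2\theta)$, we have $\mu S+\theta S^2=\theta(S+a)^2-\theta a^2$. For every real $y$,
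\[
\min_{s\in\mathbb R}\big[\one\{s<y\}+\theta(s+a)^2\big]=\min\{1,\theta(a+y)_+^2\},
\]
and the minimum is attained by a bounded measurable function of $y$. Minimizing over $S$ pointwise, with $y=h^{-1}(r-Z)$, gives the result.

\end{document}
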